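\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\tilde{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pt}{\tilde{\mathbb P}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bC}{\mathbf C}
\newcommand{\bV}{\mathbf V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sumr}{\sum_{l=1}^r}
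\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Separation of variables in nonlinear filtering]
{Separation of Variables in Nonlinear Filtering with Correlated Noise:
A Short Proof of the Error Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zakai equation can be solved numerically by projecting it on finitely
many Hermite functions and truncating the Wiener chaos expansion of the
projected equation at every time step. A short proof is given of Lototsky's
error bounds for this method, both for the unnormalized density and for the
unnormalized filter, with correlated noise and possibly degenerate diffusion.
The proof needs neither explicit formulas for the chaos coefficients nor
pseudo-differential operators. It also gives a faster rate in space and
removes the factor that grows exponentially with the degree of the Hermite
functions.
\end{abstract}

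\maketitle

\section{Introduction}

Let $Y$ be an $r$-dimensional Wiener process, and let the random field
$p=p(t,x)$, $0\le t\le T$, $x\in\R^d$, solve
\begin{equation}\label{zakai}
dp=\cL^*p\,dt+\sumr\cM_l^*p\,dY_l(t),\qquad p(0)=p_0,
\end{equation}
where $\cL^*$ and $\cM_l^*$ are differential operators of orders at most two
and one. In nonlinear filtering, \eqref{zakai} is the Zakai equation, $Y$ is
the observation, and $p$ is the unnormalized conditional density of the state.
The operators $\cM^*_l$ are unbounded when the state and the observation share
a source of noise.

To separate the variables in \eqref{zakai}, project the equation on $K$
Hermite functions. On every time step of length $\Delta$, expand the solution
of the resulting system in Wiener chaos, and keep the polynomials of degree at
most $N$ in the first $n$ Fourier modes of the observation. The coefficients
of these polynomials are deterministic and can be tabulated before any data
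arrive.

For uncorrelated noise, a recursive chaos algorithm was analyzed by Lototsky,
Mikulevicius, and Rozovskii \cite{LMR}, and the version that starts with the
projection by Fung and Lototsky \cite{FL}. The error bound for correlated
noise is the main result of Lototsky \cite[Theorem 6.2]{L03}; see also the
survey \cite{L06}. The longest part of its proof deals with the truncation in
$n$. Multi-indices are encoded by characteristic sets, the coefficients are
written as symmetrized integrals over simplices, and these are integrated by
parts in each variable and summed again. Characteristic sets are also the tool
of Huschto et al.\ \cite{HPS} for nonlinear ordinary equations. Related
estimates for coercive partial differential equations are in Zhang et al.\
\cite{ZTRK}. For the spatial part, \cite{L03} relies on a regularity theorem
in weighted spaces and on the calculus of pseudo-differential operators.

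The aim of this paper is to prove the full theorem of \cite{L03} by simpler
means. There are two main steps.

First, the error of the truncation in $n$ is bounded, for all orders of chaos
at once, by the tail of the cosine series of
$G_l(s)=\Phi(\Delta,s)B_l\Phi(s,0)v$. Here $\Phi$ is the stochastic flow of
the projected system, $B_l$ are its noise matrices, and $v$ is the initial
value. An increment of $G_l$ is governed by a single commutator, so the tail
is easy to estimate. The function $G_l$ is the Malliavin derivative of the
solution, although no Malliavin calculus is used below. Briand and Labart
\cite{BL} used Malliavin derivatives to control chaos truncations for backward
equations. The closest argument is that of Diaz-Lozano and Di Nunno
\cite[Section 2.4]{DD}, who combine the same form of the Gaussian Poincar\'e
inequality with H\"older continuity of the derivative, for a basis of step
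functions. To handle the cosine basis we add the classical proof of Jackson's
inequality by Steklov averages.

Second, all spatial estimates are derived from one energy inequality in
weighted norms. Such inequalities go back to the work of Krylov and Rozovskii
on degenerate equations; see \cite{Roz,GGK}. A version for Hermite--Sobolev
spaces, also obtained by changing to an equivalent norm, is due to Bhar et
al.\ \cite{BBN}. We choose the norms so that the Hermite functions remain
orthogonal. The inequality then passes to the projected system with the same
constant, and the density and the filter can be treated together.

Section 2 treats the Galerkin error in an abstract scale of spaces, and
Section 3 treats the chaos error for a linear system in finite dimensions.
Section 4 describes the filtering model and the algorithm. The main theorem is
stated and proved in Section 5, using a lemma about the weighted norms that is
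proved in Section 6. Apart from It\^o calculus, the outside results we use are
the Cameron--Martin theorem and the standard Proposition \ref{prop:ufd}, which
identifies the filtering density with the solution of \eqref{zakai}.

\section{Galerkin approximation in a scale of Hilbert spaces}

Let $\bS^0\supset\bS^1\supset\cdots$ be Hilbert spaces with inner products
$(\cdot,\cdot)_a$ and norms $\|\cdot\|_a$, and let $W$ be an $r$-dimensional
standard Wiener process. Consider the linear equation
\begin{equation}\label{see}
u(t)=u_0+\int_0^t\cA u(s)\,ds+\sumr\int_0^t\cB_lu(s)\,dW_l(s),
\qquad 0\le t\le T.
\end{equation}
Fix an integer $q\ge5$ and assume the following.
\begin{enumerate}
\item[\bf A1.] There are an orthonormal basis $\{e_k,\ k\ge1\}$ of $\bS^0$ and
a number $\theta>0$ such that, for every $a$, $\{e_k\}$ is an orthogonal basis
of $\bS^a$ and $\|e_k\|_a^2\asymp k^{\theta a}$.
\item[\bf A2.] For $0\le a\le q$, the operators $\cA:\bS^{a+2}\to\bS^a$ and
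$\cB_l:\bS^{a+1}\to\bS^a$ are bounded.
\item[\bf A3.] For $0\le a\le q$, there is $c_a\ge0$ such that every finite
linear combination $v$ of the $e_k$ satisfies
\begin{equation}\label{energy}
2(\cA v,v)_a+\sumr\|\cB_lv\|_a^2\le c_a\|v\|_a^2.
\end{equation}
\end{enumerate}

Let $\Pi_K$ be the orthogonal projection of $\bS^0$ on the span $\bV_K$ of
$e_1,\dots,e_K$, and put $\kappa=K^\theta$. By A1, $\Pi_K$ is an orthogonal
projection in every $\bS^a$, and, for $a\le j$,
\begin{equation}\label{proj}
\|\Pi_Kv\|_j^2\le C\kappa^{j-a}\|v\|_a^2,\qquad
\|v-\Pi_Kv\|_a^2\le C\kappa^{a-j}\|v\|_j^2,
\end{equation}
with $C$ independent of $K$. Denote by $A^K$ and $B_l^K$ the restrictions of
$\Pi_K\cA$ and $\Pi_K\cB_l$ to $\bV_K$. For $v\in\bV_K$ we have
$(A^Kv,v)_a=(\cA v,v)_a$ and $\|B^K_lv\|_a\le\|\cB_lv\|_a$, so that
\begin{equation}\label{energyK}
2(A^Kv,v)_a+\sumr\|B_l^Kv\|_a^2\le c_a\|v\|_a^2,\qquad 0\le a\le q.
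\end{equation}
The {\bf Galerkin approximation} $u^K$ is the $\bV_K$-valued solution of
\[
du^K=A^Ku^K\,dt+\sumr B_l^Ku^K\,dW_l,\qquad u^K(0)=\Pi_Ku_0.
\]

\begin{theorem}\label{th:gal}
Assume {\rm A1--A3} and let $u_0\in\bS^q$. Then \eqref{see} has an adapted
solution $u\in\bC([0,T];L_2(\Omega;\bS^{q-3}))\cap
L_2(\Omega;\bC([0,T];\bS^0))$ such that, for $0\le a\le q-3$,
\begin{equation}\label{galerr}
\sup_{t\le T}\E\|u(t)-u^K(t)\|_a^2\le Ce^{CT}\kappa^{a+2-q}\|u_0\|_q^2.
\end{equation}
The number $C$ does not depend on $K$, $T$, or $u_0$.
\end{theorem}

\begin{proof}
Let $L>K$. The It\^o formula and \eqref{energyK} give
$\E\|u^L(t)\|_q^2\le e^{c_qt}\|u_0\|_q^2$. Write $u^L-u^K=\delta+\eta$, where
$\eta=u^L-\Pi_Ku^L$ and $\delta\in\bV_K$. By \eqref{proj},
\begin{equation}\label{eta}
\E\big(\|\eta\|_{a+2}^2+\kappa\|\eta\|_{a+1}^2+\|\eta\|_a^2\big)
\le Ce^{c_qT}\kappa^{a+2-q}\|u_0\|_q^2.
\end{equation}
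Since $\Pi_K\Pi_L=\Pi_K$,
\[
d\delta=(A^K\delta+\Pi_K\cA\eta)\,dt
+\sumr(B^K_l\delta+\Pi_K\cB_l\eta)\,dW_l,\qquad\delta(0)=0.
\]
Apply the It\^o formula to $\|\delta\|_a^2$. The terms quadratic in $\delta$
are bounded by \eqref{energyK}. For the other terms use A2 and
$\|B_l^K\delta\|_a\le C\|\delta\|_{a+1}\le C\kappa^{1/2}\|\delta\|_a$. The
result is
\[
\frac{d}{dt}\E\|\delta\|_a^2\le
C\,\E\big(\|\delta\|_a^2+\|\eta\|_{a+2}^2+\kappa\|\eta\|_{a+1}^2\big).
\]
By \eqref{eta} and the Gronwall inequality, \eqref{galerr} holds with $u^L$ in
place of $u$. Hence $\{u^K\}$ is a Cauchy sequence in
$\bC([0,T];L_2(\Omega;\bS^{q-3}))$, and its limit $u$ satisfies
\eqref{galerr}. Because $q-3\ge2$, we have $A^Ku^K\to\cA u$ and
$B_l^Ku^K\to\cB_lu$ in $L_2(\Omega\times(0,T);\bS^0)$. Thus $u$ solves
\eqref{see}, and the right side of \eqref{see} is a version of $u$ in
$L_2(\Omega;\bC([0,T];\bS^0))$.
\end{proof}

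\section{Truncation of the Wiener chaos expansion}

Let $A,B_1,\dots,B_r$ be linear operators on a finite-dimensional Euclidean
space $\bV$. Both the norm of $\bV$ and the operator norm are written
$|\cdot|$. Put $\beta=\sum_l|B_l|^2$, and let $c\ge0$ be such that
\begin{equation}\label{diss}
2(Av,v)+\sumr|B_lv|^2\le c|v|^2,\qquad v\in\bV.
\end{equation}
Denote by $\Phi(t,s)$, $t\ge s$, the solution of
\[
d\Phi=A\Phi\,dt+\sumr B_l\Phi\,dW_l(t),\qquad\Phi(s,s)=I.
\]
Then $\Phi(t,s)=\Phi(t,t')\Phi(t',s)$ for $s\le t'\le t$, and the flows over
non-overlapping intervals are independent. For a random operator $\Gamma$,
define the norm $\tn{\Gamma}=\sup_{|v|=1}(\E|\Gamma v|^2)^{1/2}$. Conditioning
shows that $\tn{\Gamma\Gamma'}\le\tn{\Gamma}\,\tn{\Gamma'}$ if $\Gamma$ and
$\Gamma'$ are independent. By \eqref{diss},
\begin{equation}\label{stab}
\tn{\Phi(t,s)}^2\le e^{c(t-s)},\qquad|e^{tA}|^2\le e^{ct}.
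\end{equation}

Let $t_i=i\Delta$, $0\le i\le M$, where $M\Delta=T$. Take the cosine basis of
$L_2([0,\Delta])$,
\[
m_1(s)=\frac1{\sqrt\Delta},\qquad
m_k(s)=\sqrt{\frac2\Delta}\,\cos\frac{\pi(k-1)s}{\Delta},\quad k>1.
\]
Let $J$ be the set of finitely supported arrays
$\alpha=(\alpha_k^l)_{k\ge1,\,1\le l\le r}$ of nonnegative integers. Put
$|\alpha|=\sum\alpha_k^l$ and $\alpha!=\prod\alpha_k^l!$, and let
$\epsilon_k^l\in J$ have a single nonzero entry, equal to one, in position
$(k,l)$. With the Hermite polynomials defined by
$e^{zx-z^2/2}=\sum_jH_j(x)z^j/j!$, set
\[
\xi^i_{k,l}=\int_{t_{i-1}}^{t_i}m_k(s-t_{i-1})\,dW_l(s),\qquad
\xi^i_\alpha=\frac1{\sqrt{\alpha!}}\prod_{k,l}H_{\alpha_k^l}(\xi^i_{k,l}).
\]
The Cameron--Martin theorem \cite{CM} states that
$\{\xi^i_\alpha,\ \alpha\in J\}$ is an orthonormal basis in the space of
square integrable functionals of the increments of $W$ on $[t_{i-1},t_i]$. The
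superscript $i$ is omitted when $i=1$.

For $v\in\bV$, define $\varphi_\alpha(s;v)$, by induction on $|\alpha|$, from
\begin{equation}\label{system}
\frac{d\varphi_\alpha}{ds}=A\varphi_\alpha
+\sum_{k,l}\alpha_k^l\,m_k(s)B_l\varphi_{\alpha-\epsilon_k^l},\qquad
\varphi_\alpha(0;v)=v\,1_{\{|\alpha|=0\}};
\end{equation}
the terms with $\alpha_k^l=0$ are absent. For positive integers $N$ and $n$,
let $J_N^n$ consist of those $\alpha$ for which $|\alpha|\le N$ and
$\alpha_k^l=0$ whenever $k>n$. The {\bf truncated step} is the random operator
\begin{equation}\label{Q}
Q_iv=\sum_{\alpha\in J_N^n}\frac1{\sqrt{\alpha!}}\,
\varphi_\alpha(\Delta;v)\,\xi_\alpha^i.
\end{equation}

Both identities in the next lemma are known, and both follow from the usual
generating function. The first shows that $Q_iv$ is an orthogonal projection
of $\Phi(t_i,t_{i-1})v$.

\begin{lemma}\label{lm:gen}
Let $U_\alpha=\E[\xi_\alpha\Phi(\Delta,0)v]$ and
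$G_l(s)=\Phi(\Delta,s)B_l\Phi(s,0)v$. Then
\[
U_\alpha=\frac{\varphi_\alpha(\Delta;v)}{\sqrt{\alpha!}},\qquad
\sum_{\alpha\in J}\alpha_k^l\,|U_\alpha|^2=\E|g_{k,l}|^2,
\quad\text{where }\ g_{k,l}=\int_0^\Delta G_l(s)m_k(s)\,ds.
\]
\end{lemma}

\begin{proof}
For a finitely supported real array $z=(z_k^l)$, put
\[
\cE_z=\exp\sum_{k,l}\Big(z_k^l\xi_{k,l}-\tfrac12(z_k^l)^2\Big)
=\sum_{\alpha\in J}\frac{z^\alpha}{\sqrt{\alpha!}}\,\xi_\alpha.
\]
Under the measure $\cE_z\,d\PP$, the process $W_l$ acquires the deterministic
drift $\sum_kz_k^lm_k$ on $[0,\Delta]$. Therefore
$\Psi_z(t,s)=\E[\cE_z\Phi(t,s)]$ is the fundamental matrix of
\[
y'=\Big(A+\sum_{k,l}z_k^lm_k(t)B_l\Big)y.
\]
Differentiating this equation in $z$, we see that
$\partial_z^\alpha\Psi_z(s,0)v|_{z=0}$ solves \eqref{system}. At $s=\Delta$
this derivative equals $\sqrt{\alpha!}\,U_\alpha$, which proves the first
identity.

The increments of $W$ remain independent under the new measure. Variation of
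constants then gives
\[
\frac{\partial}{\partial z_k^l}\Psi_z(\Delta,0)v
=\int_0^\Delta\Psi_z(\Delta,s)B_l\Psi_z(s,0)v\,m_k(s)\,ds=\E[\cE_z\,g_{k,l}].
\]
Comparison of the coefficients of $z^\alpha$ yields
$\E[\xi_\alpha g_{k,l}]=(\alpha_k^l+1)^{1/2}\,U_{\alpha+\epsilon_k^l}$. The
second identity is Parseval's equality for $g_{k,l}$.
\end{proof}

\begin{theorem}\label{th:chaos}
For every $v\in\bV$ and $0\le i\le M$,
\[
\E|\Phi(t_i,0)v-Q_i\cdots Q_1v|^2\le Te^{cT}\left(
\frac{\beta^{N+1}\Delta^N}{(N+1)!}+\frac{24\beta^2\Delta}{n}
+\frac{24\beta|A|^2\Delta^2}{n^2}\right)|v|^2.
\]
\end{theorem}

\begin{proof}
Let $|v|=1$. If $\alpha\notin J_N^n$, then either $|\alpha|>N$ or
$\sum_l\sum_{k>n}\alpha_k^l\ge1$. By Lemma \ref{lm:gen},
\begin{equation}\label{split}
\E|\Phi(\Delta,0)v-Q_1v|^2=\sum_{\alpha\notin J_N^n}|U_\alpha|^2
\le\sum_{|\alpha|>N}|U_\alpha|^2+\sumr\sum_{k>n}\E|g_{k,l}|^2.
\end{equation}

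\emph{The first sum.} Consider the Picard iterations $U^{-1}=0$,
\[
U^j(t)=e^{tA}v+\sumr\int_0^te^{(t-s)A}B_lU^{j-1}(s)\,dW_l(s).
\]
By induction, $\E[\cE_zU^j(t)]$ is a polynomial in $z$ of degree at most $j$.
Hence $U^N(\Delta)$ is orthogonal to every $\xi_\alpha$ with $|\alpha|>N$. The
process $\Phi(t,0)v$ is a fixed point of the iteration, so \eqref{stab} and
the It\^o isometry show that $\varepsilon_j(t)=e^{-ct}\E|\Phi(t,0)v-U^j(t)|^2$
satisfies $\varepsilon_{-1}\le1$ and
$\varepsilon_j(t)\le\beta\int_0^t\varepsilon_{j-1}(s)\,ds$. Thus
\begin{equation}\label{tailN}
\sum_{|\alpha|>N}|U_\alpha|^2\le e^{c\Delta}\varepsilon_N(\Delta)
\le e^{c\Delta}\frac{(\beta\Delta)^{N+1}}{(N+1)!}.
\end{equation}

\emph{The second sum.} Put $\tau=\Delta/n$ and let $0\le t-s\le\tau$. With
$[\cdot,\cdot]$ denoting the commutator,
\[
G_l(t)-G_l(s)=\Phi(\Delta,t)\,\big[B_l,\Phi(t,s)-I\big]\,\Phi(s,0)v.
\]
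The three random factors are independent. The equation for $\Phi$ and
\eqref{stab} give
$\tn{\Phi(t,s)-I}^2\le2(|A|^2\tau^2+\beta\tau)e^{c(t-s)}$. Consequently,
\begin{equation}\label{holder}
\E|G_l(t)-G_l(s)|^2\le\omega_l:=8|B_l|^2(|A|^2\tau^2+\beta\tau)e^{c\Delta}.
\end{equation}
Extend $G_l$ to an even $2\Delta$-periodic function; \eqref{holder} still
holds whenever $|t-s|\le\tau$. The average $\bar G_l(s)$ of $G_l$ over
$[s-\tau,s+\tau]$ therefore satisfies $\E|G_l(s)-\bar G_l(s)|^2\le\omega_l$.
Averaging multiplies the cosine coefficient $g_{k,l}$ by $(\sin x)/x$, where
$x=\pi(k-1)/n$. For $k>n$ this factor is at most $1/\pi$. Since
$(1-1/\pi)^{-2}<3$, Bessel's inequality gives
\begin{equation}\label{tailn}
\sum_{k>n}\E|g_{k,l}|^2\le3\int_0^\Delta\E|G_l(s)-\bar G_l(s)|^2\,ds
\le3\Delta\omega_l.
\end{equation}

\emph{Several steps.} Write $\Phi_j=\Phi(t_j,t_{j-1})$. The pairs
$(\Phi_j,Q_j)$ are independent and identically distributed. By
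\eqref{split}--\eqref{tailn},
\begin{equation}\label{onestep}
\tn{\Phi_j-Q_j}^2\le e^{c\Delta}\left(\frac{(\beta\Delta)^{N+1}}{(N+1)!}
+\frac{24\beta^2\Delta^2}{n}+\frac{24\beta|A|^2\Delta^3}{n^2}\right).
\end{equation}
By Lemma \ref{lm:gen}, every matrix entry of $\Phi_j-Q_j$ is orthogonal in
$L_2(\Omega)$ to every entry of $Q_j$. In particular,
$\tn{Q_j}^2\le\tn{\Phi_j}^2\le e^{c\Delta}$. Now
\[
\Phi_i\cdots\Phi_1v-Q_i\cdots Q_1v
=\sum_{j=1}^i\Phi_i\cdots\Phi_{j+1}(\Phi_j-Q_j)Q_{j-1}\cdots Q_1v.
\]
The terms of this sum are orthogonal: the $j$-th term contains $\Phi_j-Q_j$,
each later term contains $Q_j$, and all other factors are independent of
$(\Phi_j,Q_j)$. There are at most $T/\Delta$ terms, and the mean square of
each is at most $e^{c(T-\Delta)}$ times the right side of \eqref{onestep}.
\end{proof}

\begin{remark}
The one-step estimate in \cite[Theorem 3.3]{L03} has a coefficient of
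$\Delta^2/n$ that is linear in $\beta$. The square in \eqref{onestep} is the
power consistent with scaling: if $A=0$, the error does not change when
$(B_l,\Delta)$ is replaced by $(\lambda B_l,\lambda^{-2}\Delta)$. The
difference has no effect on the main theorem.
\end{remark}

\section{The filtering model and the approximate filter}

The state $X\in\R^d$ and the observation $Y\in\R^r$ satisfy
\begin{equation}\label{model}
\begin{aligned}
dX&=b(X)\,dt+\sigma(X)\,dW+\rho(X)\,dV,& X(0)&=X_0,\\
dY&=h(X)\,dt+dV,& Y(0)&=0.
\end{aligned}
\end{equation}
Here $W$ and $V$ are standard Wiener processes of dimensions $d_1$ and $r$,
the random vector $X_0$ has density $p_0$, and $W,V,X_0$ are independent. We
call $b,\sigma,\rho,h,p_0$ the parameters of the model. The operators in
\eqref{zakai} are
\begin{align*}
\cL^*v&=\frac12\sum_{i,j=1}^d\partial_i\partial_j
\big((\sigma\sigma^*+\rho\rho^*)_{ij}v\big)-\sum_{i=1}^d\partial_i(b_iv),\\
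\cM_l^*v&=h_lv-\sum_{i=1}^d\partial_i(\rho_{il}v).
\end{align*}
Let $\cF^Y_t$ be generated by $Y(s)$, $s\le t$, and define
\[
Z_t=\exp\Big(\int_0^th^*(X)\,dY-\frac12\int_0^t|h(X)|^2ds\Big),\qquad
d\Pt=Z_T^{-1}d\PP.
\]
The {\bf unnormalized optimal filter} is
$\phi_t[f]=\Et[f(X(t))Z_t\,|\,\cF_t^Y]$, where $\Et$ is the expectation under
$\Pt$. The conditional mean of $f(X(t))$ given $\cF^Y_t$ equals
$\phi_t[f]/\phi_t[1]$.

We write $\bH^1$ for the usual Sobolev space on $\R^d$, $\|\cdot\|_0$ for the
norm of $L_2(\R^d)$, and $\bC_b^j$ for the functions whose derivatives of
orders $0,\dots,j$ are bounded and continuous. The next statement is classical
\cite[Theorems 3.2.2 and 6.2.1]{Roz}.

\begin{prop}\label{prop:ufd}
Let $\sigma,\rho\in\bC_b^3$, $b,h\in\bC_b^2$, and $p_0\in\bH^1$. Under $\Pt$,
the process $Y$ is a standard Wiener process, and \eqref{zakai} has a unique
solution $p$ in
$L_2(\Omega\times(0,T);\bH^1)\cap L_2(\Omega;\bC([0,T];L_2(\R^d)))$. For
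bounded measurable $f$,
\begin{equation}\label{uof}
\phi_t[f]=\int_{\R^d}f(x)p(t,x)\,dx.
\end{equation}
\end{prop}

Introduce the operators $D_j^\pm=(x_j\mp\partial_j)/\sqrt2$, $1\le j\le d$.
The Hermite functions $\cH_\gamma$, $\gamma\in\{0,1,\dots\}^d$, form an
orthonormal basis of $L_2(\R^d)$, with $\cH_0=\pi^{-d/4}e^{-|x|^2/2}$ and
\begin{equation}\label{ladder}
D_j^+\cH_\gamma=\sqrt{\gamma_j+1}\,\cH_{\gamma+1_j},\qquad
D_j^-\cH_\gamma=\sqrt{\gamma_j}\,\cH_{\gamma-1_j},
\end{equation}
where $1_j$ is the $j$-th unit vector. They are eigenfunctions of
$\Lambda=-\nabla^2+1+|x|^2$ with eigenvalues $2|\gamma|+d+1$, where
$|\gamma|=\sum_j\gamma_j$. List them as $e_1,e_2,\dots$ by increasing
$|\gamma|$, breaking ties lexicographically. If $e_k=\cH_\gamma$, then
$1+|\gamma|\asymp k^{1/d}$.

Let $\Pi_K$, $\bV_K$, $A^K$, $B_l^K$ be as in Section 2, for this basis and
for $\cA=\cL^*$, $\cB_l=\cM_l^*$. Define $Q_i$ by \eqref{system} and \eqref{Q}
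with $A=A^K$, $B_l=B_l^K$, and with $Y$ as the Wiener process. The
approximations of \cite[Section 5]{L03} are
\begin{equation}\label{alg}
p_N^{K,n}(t_i)=Q_i\cdots Q_1\Pi_Kp_0,\qquad
\tilde\phi_{t_i}[f]=\int_{\R^d}f(x)\,p_N^{K,n}(t_i,x)\,dx.
\end{equation}
Once $A^K$ and $B^K_l$ are given, the definition of $Q_i$ involves no inner
product. Theorem \ref{th:chaos} can therefore be applied to \eqref{alg} with
any inner product on $\bV_K$.

\section{Rate of convergence}

\begin{definition}
Let $\nu$ be a positive integer. Following \cite{L03}, we say that the model
\eqref{model} is {\bf $\nu$-regular} if $\sigma,\rho\in\bC_b^{2\nu+3}$,
$b,h\in\bC_b^{2\nu+2}$, and $\Lambda^\nu p_0\in\bH^1$.
\end{definition}

Put $\kappa=K^{1/d}$, $C_\rho=\max_{i,l}\sup_x|\rho_{il}(x)|^2$,
$C_\kappa=1+C_\rho\kappa$, and
\[
\mathcal R(C)=\left(C\,\frac{C_\kappa\Delta+\kappa^2C_\kappa\Delta^2}{n}
+\frac{(CC_\kappa)^{N+1}\Delta^N}{(N+1)!}\right)e^{CC_\kappa T}.
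\]
In this notation, Theorem 6.2 of \cite{L03} reads as follows.

\begin{theorem}\label{th:main}
Let the model be $\nu$-regular with $\nu>d+1$. Then
\begin{equation}\label{main1}
\max_{0\le i\le M}\Et\|p(t_i)-p_N^{K,n}(t_i)\|_0^2
\le\frac{C(\nu,T)}{K^{2(\nu-d-1)/d}}+\mathcal R(C).
\end{equation}
Suppose also that, for some $w\ge0$ with $\nu>d+1+w$, we have
$\Lambda^\nu((1+|x|^2)^wp_0)\in\bH^1$ and
$C_f=\int_{\R^d}(1+|x|^2)^{-2w}|f(x)|^2dx<\infty$. Then
\begin{equation}\label{main2}
\max_{0\le i\le M}\Et|\phi_{t_i}[f]-\tilde\phi_{t_i}[f]|^2
\le\frac{C(\nu,T,w)\,C_f}{K^{2(\nu-w-d-1)/d}}+C_f\,\mathcal R(C).
\end{equation}
The numbers $C(\nu,T)$ and $C(\nu,T,w)$ depend on the indicated arguments and
on the parameters of the model. The number $C$ depends only on the parameters
of the model and, in \eqref{main2}, on $w$.
\end{theorem}

The proof uses the following norms. A {\bf word} of length $j$ is a product of
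$j$ operators taken from $D_1^\pm,\dots,D_d^\pm$, in any order and with
repetitions allowed. The word of length zero is the identity. Let $\bS^a$ be
the Hilbert space of those $v\in L_2(\R^d)$ for which
\[
\|v\|_a^2=\sum_{D}\|Dv\|_0^2<\infty,
\]
where $D$ runs over all words of length at most $a$. Since $x_j$ and
$\partial_j$ are linear combinations of $D_j^\pm$, we have $\bS^1\subset\bH^1$
and
\begin{equation}\label{weight}
\|(1+|x|^2)^{a/2}v\|_0\le C\|v\|_a.
\end{equation}

\begin{lemma}\label{lm:scale}
Let the model be $\nu$-regular. Then {\rm A1--A3} hold for the Hermite basis
and the operators $\cA=\cL^*$, $\cB_l=\cM_l^*$, with $\theta=1/d$ and
$q=2\nu$. Moreover, $p_0\in\bS^{2\nu}$, and
\begin{equation}\label{Mbound}
\|\cM_l^*v\|_a^2\le C\big(\|v\|_a^2+C_\rho\|v\|_{a+1}^2\big),
\qquad0\le a\le2\nu.
\end{equation}
For each $a$, the constants depend only on $a$ and on the coefficients of
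\eqref{model}.
\end{lemma}

The lemma is proved in Section 6.

\begin{proof}[Proof of Theorem \ref{th:main}]
Note that $q=2\nu\ge6$, and fix an integer $a$ with $0\le a\le2\nu-3$. Apply
Theorem \ref{th:gal} to \eqref{zakai} under $\Pt$. By the uniqueness in
Proposition \ref{prop:ufd}, the solution constructed there is $p$.

Next, apply Theorem \ref{th:chaos} to $v=\Pi_Kp_0$ in the space $\bV_K$ with
the norm $\|\cdot\|_a$. Then $\Phi(t,0)v$ is the Galerkin approximation of
$p$. By \eqref{energyK}, \eqref{proj}, A2, and \eqref{Mbound}, we can take
$c=c_a$, and
\[
|A^K|^2\le C\kappa^2,\qquad\beta\le CC_\kappa,\qquad|v|\le\|p_0\|_a.
\]
The two theorems together give
\begin{equation}\label{sharp}
\begin{aligned}
\max_{0\le i\le M}\Et\|p(t_i)&-p_N^{K,n}(t_i)\|_a^2
\le\frac{C(\nu,T)}{\kappa^{2\nu-2-a}}\\
&+Te^{CT}\left(\frac{CC_\kappa^2\Delta}{n}
+\frac{C\kappa^2C_\kappa\Delta^2}{n^2}
+\frac{(CC_\kappa)^{N+1}\Delta^N}{(N+1)!}\right),
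\end{aligned}
\end{equation}
where $C$ depends only on $a$ and the parameters of the model. Since
$T\le C_\kappa T\le e^{C_\kappa T}$, the second line of \eqref{sharp} is at
most $\mathcal R(C+1)$. The choice $a=0$ proves \eqref{main1}.

For \eqref{main2}, take $a=\lceil2w\rceil$. Then $a\le2\nu-4$, because
$2w<2\nu-2d-2$. Also,
\[
2\nu-2-a>2\nu-2w-3>2(\nu-w-d-1).
\]
By \eqref{weight} and the Cauchy--Schwarz inequality,
$(\int|fv|\,dx)^2\le CC_f\|v\|_a^2$. We know that $\Et\|p(t)\|_a^2<\infty$.
Applying \eqref{uof} to $\min(|f|,j)$ and letting $j\to\infty$, we find that
$f(X(t))Z_t$ is $\Pt$-integrable. Dominated convergence then extends
\eqref{uof} to $f$. Hence
\[
|\phi_{t_i}[f]-\tilde\phi_{t_i}[f]|^2\le CC_f\|p(t_i)-p_N^{K,n}(t_i)\|_a^2,
\]
and \eqref{main2} follows from \eqref{sharp}.
\end{proof}

\begin{remark}
The condition $\Lambda^\nu((1+|x|^2)^wp_0)\in\bH^1$ was not used. Inequality
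\eqref{sharp} is also stronger than Theorem \ref{th:main}. For $a=0$ its first
term is of order $K^{-2(\nu-1)/d}$, and its exponential factor does not
involve $K$. In particular, for fixed $n$ and $N$ the error tends to zero as
soon as $K\to\infty$ and $K^{2/d}\Delta\to0$, whether or not the noise is
correlated.
\end{remark}

\section{Proof of Lemma \ref{lm:scale}}

\emph{The basis.} The operators $D_j^+$ and $D_j^-$ are formally adjoint to
each other. By \eqref{ladder}, if $D$ is a word of length at most $a$, then
$\cH_\gamma$ is an eigenfunction of $D^*D$ with an eigenvalue between $0$ and
$(1+|\gamma|+a)^a$. If $D=(D_j^+)^a$ and $\gamma_j$ is the largest entry of
$\gamma$, then the eigenvalue is at least $((1+|\gamma|)/d)^a$. Summing over
the words, we get
\[
(v,e_k)_a=\mu_{a,k}\,(v,e_k)_0\quad\text{for all }v\in\bS^a,
\qquad\mu_{a,k}\asymp k^{a/d}.
\]
Thus $\{e_k\}$ is orthogonal and complete in $\bS^a$, and A1 holds. The
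inclusion $\Lambda^\nu p_0\in L_2(\R^d)$ gives
$\sum_kk^{2\nu/d}(p_0,e_k)_0^2<\infty$, so that $p_0\in\bS^{2\nu}$.

\emph{First-order operators.} Fix $a\le2\nu$. Let $\cJ v$ be the vector with
components $Dv$, where $D$ runs over the words of length at most $a$, so that
$(u,v)_a=(\cJ u,\cJ v)_0$. Let $\cN=g\cdot\nabla+g_0$ be an operator with
coefficients in $\bC_b^{2\nu+1}$. The commutator of $D_j^\pm$ with
multiplication by a function $\psi$ is multiplication by
$\mp\partial_j\psi/\sqrt2$. Its commutator with $\partial_i$ is a constant,
and $\partial_i=(D_i^--D_i^+)/\sqrt2$. It follows that, for a word $D$ of
length at most $a$, the operator $D\cN-(g\cdot\nabla)D$ is a combination of
words of length at most $a$. The coefficients of this combination are linear
in the derivatives of $g$ and $g_0$ of orders $0,\dots,a$. In other words,
\begin{equation}\label{lift}
\cJ\cN=\hat\cN\cJ,\qquad\hat\cN=g\cdot\nabla+R,
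\end{equation}
where $R=R(x)$ is a matrix with entries in $\bC_b^1$. Since $\partial_i$ is
bounded from $\bS^{a+1}$ to $\bS^a$,
\[
\|\cN v\|_a\le C\big(\|v\|_a+\sup|g|\,\|v\|_{a+1}\big).
\]
For $\cN=\cM_l^*$ this is \eqref{Mbound}. For $g=0$ it shows that
multiplication by a function from $\bC_b^{2\nu+1}$ is bounded in $\bS^a$. The
coefficients of $\cL^*$, written in non-divergence form, are such functions,
and A2 follows.

\emph{The energy inequality.} The sum of $\hat\cN$ and its formal adjoint is
multiplication by the symmetric matrix $\Theta=R+R^*-(\operatorname{div}g)I$,
whose entries are in $\bC_b^1$. Let $v$ be a finite linear combination of
Hermite functions and let $F=\cJ v$. By \eqref{lift} and integration by parts,
\begin{align*}
2(\cN v,v)_a&=(\Theta F,F)_0,\\
(\cN^2v,v)_a+\|\cN v\|_a^2&=(\hat\cN F,\Theta F)_0
=(RF,\Theta F)_0-\frac12\sum_{j=1}^d\big((\partial_j(g_j\Theta))F,F\big)_0.
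\end{align*}
Both right sides are at most $C\|F\|_0^2=C\|v\|_a^2$.

Put $\cN_j=\sum_i\sigma_{ij}\partial_i$, $1\le j\le d_1$. Comparing the
second-order terms, we get
\[
2\cL^*=\sum_{j=1}^{d_1}\cN_j^2+\sumr(\cM_l^*)^2+2\cN_0,
\]
where $\cN_0$ has order at most one. By $\nu$-regularity, the coefficients of
$\cN_0$, $\cN_j$, and $\cM^*_l$ are in $\bC_b^{2\nu+1}$. Therefore
\begin{align*}
2(\cL^*v,v)_a+\sumr\|\cM_l^*v\|_a^2
&=\sum_{j=1}^{d_1}(\cN_j^2v,v)_a+2(\cN_0v,v)_a\\
&\quad+\sumr\Big(((\cM_l^*)^2v,v)_a+\|\cM_l^*v\|_a^2\Big)\le C\|v\|_a^2,
\end{align*}
which is A3. The constants involve only the derivatives of $b,\sigma,\rho,h$
of order at most $a+3$, so they do not depend on $\nu$. \qed

\end{document}
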